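\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts,amsthm,amssymb,amsmath}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{tm}{Theorem}[section]
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Mon}{\mathbf{Mon}}
\newcommand{\Rf}{\mathbf{Ref}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\GSp}{\mathbf{GSp}}
\newcommand{\GO}{\mathbf{GO}}

\title{Picard--Vessiot groups of Lauricella's systems $E_C$ \\
and reflections in general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

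\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Goto and Koike that the Zariski closure
of the monodromy group of Lauricella's $F_C$ contains $\SL_{2^n}(\CC)$,
$\Sp_{2^n}(\CC)$ or $\SO_{2^n}(\CC)$ as a normal subgroup when its identity
component is irreducible. The proof uses neither the classification of Beukers
and Heckman nor roots and weights. We also give short proofs of the
accompanying irreducibility criteria.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
In \cite{GK}, Goto and Koike described the Picard--Vessiot group of the system
of differential equations satisfied by Lauricella's series
\[
 F_C(a,b,c;x)=\sum_{m_1,\dots,m_n\ge0}
 \frac{(a)_{m_1+\dots+m_n}(b)_{m_1+\dots+m_n}}
 {(c_1)_{m_1}\cdots(c_n)_{m_n}\,m_1!\cdots m_n!}\,x_1^{m_1}\cdots x_n^{m_n}.
\]
This group is the Zariski closure $\overline{\Mon}$ of the monodromy group.
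Their main theorem says that if the identity component $\Mon^0$ is irreducible,
then $\overline{\Mon}$ lies between a classical group and its normalizer
(Theorem \ref{main}). Two further theorems, on the normal subgroup $\Rf$
generated by a reflection $M_0\in\Mon$, serve to verify the hypothesis
(Theorems \ref{main2} and \ref{main3}). In this paper we reprove all three,
starting from the monodromy matrices of \cite{Go1} and \cite{GM}. The part of
\cite{GK} on Calabi--Yau varieties is not discussed.

The work behind Theorem \ref{main} is done in Proposition 6.4 of Beukers and
Heckman \cite{BH}, which is quoted in \cite{GK}. It lists the connected
irreducible subgroups of $\SL(V)$ normalized by a reflection; see also
\cite[Chapter 1]{Ka1}. Its proof treats three cases for the determinant of the
reflection separately, within the structure theory of semisimple Lie algebras.
For groups which are known beforehand to preserve a bilinear form, there are
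density theorems of Deligne \cite[\S4.4]{De} and of Benoist and de la Harpe
\cite{BdH}. More recently, Audibert, Douba, Lee and Marquis \cite{ADLM} treated
Vinberg's reflection groups without assuming a form, by examining the
irreducible representations of semisimple groups whose image contains
$\mathrm{diag}(\lambda,1,\dots,1,\lambda^{-1})$.

Our proof rests on one lemma of linear algebra. In the space of symmetric
forms, and in the space of alternating forms, a reflection cannot act
non-trivially both on a submodule and on its quotient (Lemma \ref{key}).
Otherwise four matrix coefficients would satisfy a quadratic identity, and a
reflection in general position violates it. So each of the two spaces is
irreducible unless it contains a form preserved up to scalars, and the three
classical groups appear together. This last step is the argument of Larsen's
alternative \cite{Ka2}, which we write out in full. The alternating half of
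Lemma \ref{key} is close to Steinberg's theorem on exterior powers of
reflection representations, extended by Hu \cite{Hu}; we need transvections and
symmetric forms as well. Apart from the first properties of algebraic groups,
the tools are Schur's lemma and complete reducibility.

Theorem \ref{main2} is proved in \cite{GK} by four lemmas of matrix
computation, following ideas of Kato \cite{Kato} for Appell's $F_4$, and
Theorem \ref{main3} by a separate case analysis. We obtain both from a single
criterion for the imprimitivity of $\Mon$ (Proposition \ref{blocks}). The plan
of passing through primitivity and Clifford's theorem is that of \cite{BH} for
${}_nF_{n-1}$. One direction of the criterion was noted by Goto \cite{Go2}; for
it we use the subspaces found in \cite{Kato} and \cite{GK}, in a basis which
makes their behaviour evident. As a by-product, the sufficient condition of
\cite{GK} for the irreducibility of $\Mon^0$ is seen to be necessary
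(Corollary \ref{cor}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The monodromy group of $E_C$}
\subsection{Lauricella's system and its monodromy matrices}
With $\theta_k=x_k\,\partial/\partial x_k$ and $\theta=\theta_1+\dots+\theta_n$,
the system $E_C(a,b,c)$ consists of the equations
\[
 \theta_k(\theta_k+c_k-1)f=x_k(\theta+a)(\theta+b)f\qquad(k=1,\dots,n).
\]
Its rank is $2^n$ (\cite{HT}). Let $\ee_0,\ee_1$ be the standard basis of
$\CC^2$. We identify $\CC^{2^n}$ with $(\CC^2)^{\otimes n}$, with basis
$\ee_I=\ee_{i_1}\otimes\dots\otimes\ee_{i_n}$ for
$I=(i_1,\dots,i_n)\in\{0,1\}^n$, and we abbreviate $\mathbf 0=(0,\dots,0)$ and
$\mathbf 1=(1,\dots,1)$. For a vector $u$ and a linear form $\varphi$, the map
$w\mapsto\varphi(w)u$ is written $u\otimes\varphi$. Put
\[
 \alpha=e^{2\pi\sqrt{-1}a},\quad \beta=e^{2\pi\sqrt{-1}b},\quad
 \gamma_k=e^{2\pi\sqrt{-1}c_k},\quad
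 \delta_0=(-1)^{n+1}\frac{\gamma_1\cdots\gamma_n}{\alpha\beta}.
\]

\begin{prop}[\cite{Go1}, \cite{GM}]\label{matrices}
In a suitable basis of local solutions, the monodromy group $\Mon$ is generated
by the following matrices $M_0,\dots,M_n$. For $k\ge1$, the matrix $M_k$ acts by
\[
 G_k=\begin{pmatrix}1&-\gamma_k^{-1}\\0&\gamma_k^{-1}\end{pmatrix}
\]
on the $k$-th tensor factor and trivially on the others. Further
$M_0=\Id-u\otimes\varphi$, where $u=\ee_{\mathbf 1}$ and
\[
 \varphi(\ee_{\mathbf 0})=-\delta_0(\alpha-1)(\beta-1),\qquad
 \varphi(\ee_I)=\prod_{k=1}^n(-\gamma_k)^{1-i_k}-\delta_0\quad(I\ne\mathbf 0).
\]
\end{prop}

The basis is constructed in \cite{GM} when $\alpha$ and $\beta$ differ from all
the products $\prod_k\gamma_k^{i_k}$. This is the condition for $\Mon$ to be
irreducible (\cite{HT}, \cite{GM}), and only irreducible $\Mon$ will occur
below. Then $\varphi\neq0$, since otherwise $\Mon$ would be commutative. Thus
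$M_0$ is a \emph{reflection}, that is, an invertible map $r$ with
$\mathrm{rank}(r-\Id)=1$. Its determinant is $1-\varphi(u)=\delta_0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Zariski closure and bilinear forms}
Let $V$ be a complex vector space with $2\le\dim V<\infty$. For a subgroup $G$
of $\GL(V)$ we write $\overline G$ for its Zariski closure and
$G^0=G\cap\overline G{}^0$ for its identity component, which has finite index
in $G$. We use Chevalley's theorem \cite{Ch}: in characteristic zero, a tensor
product of finite-dimensional completely reducible representations of a group
is completely reducible.

\begin{prop}\label{classical}
Let $\Gamma\subset\GL(V)$ be a Zariski closed subgroup such that $\Gamma^0$ is
irreducible, and let $r\in\Gamma$ be a reflection of determinant $\delta$.
Then $\SL(V)\subset\Gamma$, or there is a non-degenerate bilinear form $B$ for
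which one of the following holds.
\\
{\rm(1)} $\delta=+1$, $B$ is alternating, and $\Sp(B)\subset\Gamma\subset\GSp(B)$.
\\
{\rm(2)} $\delta=-1$, $B$ is symmetric, and $\SO(B)\subset\Gamma\subset\GO(B)$.
\end{prop}

We keep these hypotheses until the proposition is proved. Write
$r=\Id-u\otimes\varphi$, so that $\varphi(u)=1-\delta$. For $h\in\Gamma^0$ put
$v=hu$ and $\psi=\varphi\circ h^{-1}$. Then $\Gamma$ contains
\[
 s=hrh^{-1}=\Id-v\otimes\psi\qquad\text{and}\qquad
 s^{-1}=\Id+\delta^{-1}v\otimes\psi .
\]
We say that a condition holds \emph{for general $s$} if it holds for all $h$ in
a non-empty Zariski open subset of $\Gamma^0$. As $\Gamma^0$ is an irreducible
variety, finitely many such conditions can be imposed at once. The
$\Gamma^0$-orbit of any non-zero vector spans $V$. Hence, for given non-zero
$w\in V$ and $\xi\in V^*$,
\begin{equation}\label{general}
 \xi(v)\ne0\quad\text{and}\quad\psi(w)\ne0\qquad\text{for general }s .
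\end{equation}
For $\eps=\pm1$, let $\BB_\eps\subset V^*\otimes V^*$ be the $\Gamma$-module of
bilinear forms $B$ with $B(z,y)=\eps B(y,z)$.

\begin{lem}\label{key}
If $A$ is a $\Gamma$-submodule of $\BB_\eps$, then $r$ acts trivially on $A$ or
on $\BB_\eps/A$.
\end{lem}

\begin{proof}
Write $y\cdot z=y\otimes z+\eps\,z\otimes y$, both for vectors and for linear
forms. Products of linear forms span $\BB_\eps$, and products of vectors span
its dual, in which the annihilator $A^\perp$ is the dual of $\BB_\eps/A$.
Suppose that $r$ is non-trivial on both $A$ and $A^\perp$. It acts trivially on
$V/\CC u$ and on $V^*/\CC\varphi$, so there are non-zero elements of the shape
\[
 u\cdot w\in(r-1)A^\perp,\qquad\varphi\cdot\xi\in(r-1)A .
\]
Pairing $\varphi\cdot\xi\in A$ with $gu\cdot gw\in A^\perp$ gives
\begin{equation}\label{quadric}
 \varphi(gu)\,\xi(gw)+\eps\,\varphi(gw)\,\xi(gu)=0\qquad\text{for all }g\in\Gamma .
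\end{equation}

(Case $\eps=-1$) \ Here $P=\CC u+\CC w$ is a plane, the map
$p=(\varphi,\xi):V\to\CC^2$ is surjective, and (\ref{quadric}) says that
$p(gP)\ne\CC^2$ for all $g\in\Gamma$. Choose $g$ with $p(gu)\neq0$. Then $gP$
has a basis $y,z$ with $p(y)\ne0$ and $p(z)=0$. By (\ref{general}), we have
$p(v)\notin\CC p(y)$ and $\psi(z)\ne0$ for general $s$. But then
\[
 p(sy)=p(y)-\psi(y)p(v),\qquad p(sz)=-\psi(z)p(v)
\]
are independent, and $p(sgP)=\CC^2$. This is a contradiction.

(Case $\eps=+1$) \ For $g=\Id-t\,v\otimes\psi$, the left side of
(\ref{quadric}) is
\begin{align*}
 Q(t)={}&\big(\varphi(u)-t\varphi(v)\psi(u)\big)\big(\xi(w)-t\xi(v)\psi(w)\big)\\
 &+\big(\varphi(w)-t\varphi(v)\psi(w)\big)\big(\xi(u)-t\xi(v)\psi(u)\big).
\end{align*}
By (\ref{general}), this polynomial has degree exactly two for general $s$. It
vanishes at $t=0,\,1,\,-\delta^{-1}$, which correspond to $g=\Id,\,s,\,s^{-1}$.
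Hence $\delta=-1$. Now $r$ is an involution, so it changes the sign of
$u\cdot w$ and of $\varphi\cdot\xi$. It also changes the sign of $u$ and of
$\varphi$, and therefore fixes $w$ and $\xi$. This means $\varphi(w)=\xi(u)=0$.
As $\varphi(u)=2$, the equation $Q(0)=0$ gives $\xi(w)=0$, and we are left with
\[
 0=Q(1)=2\,\xi(v)\,\psi(w)\,\big(\varphi(v)\psi(u)-1\big).
\]
The last factor equals $3$ at $h=\Id$. So no factor vanishes for general $s$,
again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{classical}]
Let $R$ be the group generated by the conjugates of $r$ in $\Gamma$. It is
irreducible: if $w$ and $\xi$ are non-zero and $\xi(w)=0$, then
$\xi(sw)=-\xi(v)\psi(w)\ne0$ for general $s$, so no hyperplane contains a
non-zero $R$-orbit. Let $K$ be the space of $R$-invariant bilinear forms. It is
stable under $\Gamma$ and under transposition. By Schur's lemma, $\dim K\le1$
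and a non-zero element of $K$ is non-degenerate.

If $\BB_\eps$ is reducible, it is a direct sum of two non-zero submodules. By
Lemma \ref{key}, $r$ acts trivially on one of them, and then so does $R$. Thus
\begin{equation}\label{irr}
 K\cap\BB_\eps=0\quad\Longrightarrow\quad\BB_\eps\text{ is an irreducible $\Gamma$-module}.
\end{equation}
Let $D\subset\SL(V)$ be the commutator subgroup of $\Gamma^0$. It is closed,
connected and normal in $\Gamma$, and it is non-trivial because $\Gamma^0$ is
irreducible. So its Lie algebra $\mathfrak d$ is a non-zero $\Gamma$-submodule
of $\mathfrak{sl}(V)$.

Suppose that $K=0$. By (\ref{irr}), $V^*\otimes V^*$ is the sum of two
irreducible modules of different dimensions. Since $\End(V\otimes V^*)$ and
$\End(V^*\otimes V^*)$ are both isomorphic to
$V^{\otimes2}\otimes(V^*)^{\otimes2}$, we get
\[
 \dim\End_\Gamma\big(\CC\oplus\mathfrak{sl}(V)\big)=\dim\End_\Gamma(V^*\otimes V^*)=2 .
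\]
Hence the completely reducible module $\mathfrak{sl}(V)$ is irreducible. It
follows that $\mathfrak d=\mathfrak{sl}(V)$ and $D=\SL(V)$.

Suppose that $K=\CC B\neq0$. Then $B\in\BB_\eps$ for some $\eps$, and $\Gamma$
multiplies $B$ by a character. In particular $D$ lies in the isometry group of
$B$. The map $X\mapsto B(X\,\cdot\,,\,\cdot\,)$ identifies the Lie algebra of
this group with $\BB_{-\eps}$, as a $\Gamma$-module up to a twist by a
character. By (\ref{irr}) this Lie algebra is an irreducible module, so it
equals $\mathfrak d$. Thus $D$ is $\Sp(B)$ or $\SO(B)$.

It remains to find $\delta$, knowing that $r$ preserves $B$. If $\eps=-1$, then
$r\in\Sp(B)$ and $\delta=1$. If $\eps=+1$, the identity $B(ry,ry)=B(y,y)$ gives
$2B(u,y)=\varphi(y)B(u,u)$ for all $y$. As $B$ is non-degenerate, $B(u,u)\ne0$.
Taking $y=u$, we obtain $\varphi(u)=2$ and $\delta=-1$.
\end{proof}

We now have the main theorem of \cite{GK}. The symplectic and orthogonal groups
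in it are taken with respect to a suitable form on $\CC^{2^n}$.

\begin{tm}\label{main}
Let $\Mon^0$ be irreducible on $\CC^{2^n}$.
\\
{\rm(I)} For $\delta_0\ne\pm1$, we have $\SL_{2^n}(\CC)\subset\overline{\Mon}$.
\\
{\rm(II)} For $\delta_0=+1$, we have $\SL_{2^n}(\CC)\subset\overline{\Mon}$ or
$\Sp_{2^n}(\CC)\subset\overline{\Mon}\subset\GSp_{2^n}(\CC)$.
\\
{\rm(III)} For $\delta_0=-1$, we have $\SL_{2^n}(\CC)\subset\overline{\Mon}$ or
$\SO_{2^n}(\CC)\subset\overline{\Mon}\subset\GO_{2^n}(\CC)$.
\\
If $a,b,c_1,\dots,c_n$ are rational, then in addition
$\overline{\Mon}{}^0\subset\SL_{2^n}(\CC)$.
\end{tm}

\begin{proof}
For (I)--(III), take $\Gamma=\overline{\Mon}$ and $r=M_0$ in Proposition
\ref{classical}. For rational parameters, $\det M_0=\delta_0$ and
$\det M_k=\gamma_k^{-2^{n-1}}$ are roots of unity. Then $\det$ takes finitely
many values on $\Gamma$, and is trivial on $\Gamma^0$.
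\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Reflection subgroup and primitivity}
We turn to the hypothesis of Theorem \ref{main}. From now on $V=\CC^{2^n}$, and
$u,\varphi$ are as in Proposition \ref{matrices}. Let $\Rf$ be the group
generated by the conjugates of $M_0$ in $\Mon$.

\begin{tm}\label{main2}
Let $\Mon$ be irreducible. Then $\Rf$ is irreducible precisely when the value
$-1$ occurs at most once among $\gamma_1,\dots,\gamma_n,\alpha\beta^{-1}$.
\end{tm}

\begin{tm}\label{main3}
Let $n\ge2$. If $\Rf$ is irreducible and $\Rf^0$ is reducible, then $\Rf$ and
$\Mon$ are finite.
\end{tm}

Both theorems will follow from the next lemma and proposition. By a
\emph{block system} we mean a decomposition of $V$ as a direct sum of at least
two non-zero subspaces, the \emph{blocks}, which are permuted by $\Mon$.

\begin{lem}\label{normal}
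Let $\Mon$ be irreducible, and let $H$ be a reducible normal subgroup which
does not consist of scalars. Then there is a block system whose blocks are
preserved by $H$.
\end{lem}

\begin{proof}
By Clifford's theorem, $V$ is a completely reducible $H$-module and $\Mon$
permutes its isotypic components. So we need only exclude that
$V=U_1\oplus\dots\oplus U_m$ with isomorphic irreducible $H$-modules $U_i$. In
that case $m\ge2$ and $\dim U_i\ge2$ by the assumptions on $H$. Every
irreducible $H$-submodule $U$ then meets $\ker\varphi$ non-trivially, so
$U\cap M_0U\ne0$ and $M_0U=U$. Hence $u\in U$ or $\varphi(U)=0$.

Number the summands so that $\varphi(U_1)\ne0$; then $u\in U_1$. Neither $U_2$
nor the graph of an $H$-isomorphism $U_1\to U_2$ contains $u$, so $\varphi$
vanishes on both. But their sum contains $U_1$, a contradiction.
\end{proof}

We work in the basis $\ff_I=M_1^{i_1}\cdots M_n^{i_n}u$ of \cite{GM}, which is
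the tensor product of the bases $\ee_1$, $G_k\ee_1=\gamma_k^{-1}(\ee_1-\ee_0)$
of $\CC^2$. In terms of row vectors, Proposition \ref{matrices} reads
\[
 \varphi=\bigotimes_{k=1}^n(-\gamma_k,\,1)\;-\;\delta_0\,(1,\,1)^{\otimes n}
 \;+\;\delta_0(\alpha+\beta)\,(1,\,0)^{\otimes n}.
\]
The row $(1,1)$ kills $G_k\ee_1$, and the row $(1,0)$ kills $\ee_1$. Therefore
\begin{equation}\label{values}
 \varphi(\ff_I)=\prod_{k:\,i_k=1}(1+\gamma_k^{-1})\;-\;
 \begin{cases}
 \delta_0&(I=\mathbf 0),\\
 \alpha^{-1}+\beta^{-1}&(I=\mathbf 1),\\
 0&(\text{otherwise}).
 \end{cases}
\end{equation}
We also need the relation given by the characteristic polynomial of $G_k$:
\begin{equation}\label{hecke}
 M_k^2=(1+\gamma_k^{-1})M_k-\gamma_k^{-1}\Id\qquad(k=1,\dots,n).
\end{equation}

\begin{prop}\label{blocks}
Let $\Mon$ be irreducible. Conditions {\rm(a)} and {\rm(b)} below are
equivalent, and for $n\ge2$ they are equivalent to {\rm(c)}.
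\\
{\rm(a)} The value $-1$ occurs at least twice among
$\gamma_1,\dots,\gamma_n,\alpha\beta^{-1}$.
\\
{\rm(b)} There is a block system whose blocks are preserved by $M_0$.
\\
{\rm(c)} There is a block system.
\end{prop}

\begin{proof}
Assume (a). Take $J=\{j,l\}$ with $j\neq l$ and $\gamma_j=\gamma_l=-1$, or
$J=\{j\}$ with $\gamma_j=\alpha\beta^{-1}=-1$. Let $W^+$ and $W^-$ be spanned
by the $\ff_I$ for which $\sum_{k\in J}i_k$ is even and odd, respectively. By
(\ref{hecke}), $M_k$ exchanges $W^+$ and $W^-$ for $k\in J$, and preserves them
for the other $k\geq1$. We have $u\in W^+$, and $\varphi(W^-)=0$ by
(\ref{values}). So $M_0$ preserves $W^+$ and $W^-$. This gives (b), and hence
(c).

Conversely, assume (b), or assume (c) and $n\ge2$. The blocks are permuted
transitively, so each has dimension at most $2^{n-1}$. Suppose that $M_k$
$(k\ge1)$ moves a block $U$, and let $0\ne w\in U$. The vector $M_k^2w$ lies in
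a single block, while by (\ref{hecke}) its components in $U$ and $M_kU$ are
$-\gamma_k^{-1}w$ and $(1+\gamma_k^{-1})M_kw$. Thus \emph{$M_k$ can move a
block only if $\gamma_k=-1$}. If two of the $\gamma_k$ equal $-1$, there is
nothing to prove. So, after renumbering, we may suppose that $M_2,\dots,M_n$
preserve every block.

Let $W$ be the sum of the blocks in which $u$ has a non-zero component. Let $U$
be any block with $\varphi(U)\ne0$, and take $w\in U$ with $\varphi(w)=1$. Then
$u=w-M_0w$, which shows that $W=U+M_0U$. In particular, $\varphi$ vanishes on
all blocks outside $W$. If $M_0U=U$, then $W$ is a block. If $M_0U\neq U$, then
$n\ge2$ and $U\cap\ker\varphi\subset U\cap M_0U=0$, so $W$ is a sum of two
lines. In both cases $\dim W\le2^{n-1}$.

Now $\ff_I$ lies in $W$ when $i_1=0$, and in $M_1W$ when $i_1=1$. Hence
$V=W\oplus M_1W$, and $M_1W$ is the sum of the blocks outside $W$. So $M_1$
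moves a block and $\varphi(\ff_{\mathbf 1})=0$. The first fact gives
$\gamma_1=-1$, and the second then gives $\alpha^{-1}+\beta^{-1}=0$ by
(\ref{values}). This proves (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If (b) holds, all conjugates of $M_0$ preserve the blocks, so $\Rf$ is
reducible. If $\Rf$ is reducible, Lemma \ref{normal} with $H=\Rf$ gives (b).
Finally, (b) is equivalent to (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
By Theorem \ref{main2} and Proposition \ref{blocks}, there is no block system.
Since $\Rf^0$ is normal in $\Mon$, it consists of scalars by Lemma
\ref{normal}. So $M_0^d$ is a scalar for some $d\geq1$, and $M_0^d=\Id$ because
$M_0$ fixes a non-zero vector. Then $(\det g)^d=1$ for all $g\in\Rf$, so $\Rf$
contains only finitely many scalars. Hence $\Rf^0$ and $\Rf$ are finite.

It follows that a positive power of each $M_k$ centralizes $\Rf$. This power is
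a scalar by Schur's lemma, and it fixes $\ee_{\mathbf 0}$ for $k\geq1$. Thus
$M_1,\dots,M_n$ are commuting elements of finite order. They generate
$\Mon/\Rf$, so $\Mon$ is finite.
\end{proof}

\begin{rem}
The restriction $n\ge2$ in Theorem {\rm\ref{main3}} is tacit in {\rm\cite{GK}},
and it cannot be removed. Take $n=1$, $\gamma_1=-1$ and $\beta=\alpha^{-1}$,
with $\alpha$ not a root of unity. Then $M_0$ and $M_1$ are involutions, and
$M_0M_1$ has determinant $1$ and trace $\alpha+\alpha^{-1}$ by
{\rm(\ref{values})}. So $\Mon$ is infinite dihedral. The group $\Rf$ is
infinite, and irreducible by Theorem {\rm\ref{main2}}, while $\Rf^0$ is
commutative.
\end{rem}

\begin{cor}\label{cor}
Let $n\ge2$. The group $\Mon^0$ is irreducible if and only if $\Mon$ is
irreducible and infinite, and $-1$ occurs at most once among
$\gamma_1,\dots,\gamma_n,\alpha\beta^{-1}$.
\end{cor}

\begin{proof}
Under these conditions, the subgroup $\Rf^0$ of $\Mon^0$ is irreducible by
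Theorems \ref{main2} and \ref{main3}. Conversely, let $\Mon^0$ be irreducible.
Then $\Mon$ is irreducible and infinite. There is no block system, because the
connected group $\Mon^0$ would preserve each block. So condition (a) of
Proposition \ref{blocks} fails.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{ADLM} J. Audibert, S. Douba, G.-S. Lee and L. Marquis,
\emph{Zariski-closures of linear reflection groups}, arXiv:2504.01494.

\bibitem{BdH} Y. Benoist and P. de la Harpe,
\emph{Adh\'erence de Zariski des groupes de Coxeter},
Compos. Math. 140 (2004), 1357--1366.

\bibitem{BH} F. Beukers and G. Heckman,
\emph{Monodromy for the hypergeometric function ${}_nF_{n-1}$},
Invent. Math. 95 (1989), 325--354.

\bibitem{Ch} C. Chevalley,
\emph{Th\'eorie des groupes de Lie, Tome III}, Hermann, Paris, 1955.

\bibitem{De} P. Deligne, \emph{La conjecture de Weil II},
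Publ. Math. IH\'ES 52 (1980), 137--252.

\bibitem{Go1} Y. Goto,
\emph{The monodromy representation of Lauricella's hypergeometric function $F_C$},
arXiv:1403.1654.

\bibitem{Go2} Y. Goto,
\emph{Lauricella's $F_C$ with finite irreducible monodromy group},
arXiv:1905.00250.

\bibitem{GK} Y. Goto and K. Koike,
\emph{Picard-Vessiot groups of Lauricella's hypergeometric systems $E_C$ and
Calabi-Yau varieties arising integral representations}, arXiv:1807.10890.

\bibitem{GM} Y. Goto and K. Matsumoto,
\emph{Irreducibility of the monodromy representation of Lauricella's $F_C$},
arXiv:1703.09401.

\bibitem{HT} R. Hattori and N. Takayama,
\emph{The singular locus of Lauricella's $F_C$}, arXiv:1110.6675.

\bibitem{Hu} H. Hu, \emph{On exterior powers of reflection representations},
arXiv:2306.16946; part II, arXiv:2401.08215.

\bibitem{Kato} M. Kato,
\emph{Appell's $F_4$ with finite irreducible monodromy group},
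Kyushu J. Math. 51 (1997), 125--147.

\bibitem{Ka1} N. M. Katz, \emph{Exponential sums and differential equations},
Ann. of Math. Stud. 124, Princeton Univ. Press, 1990.

\bibitem{Ka2} N. M. Katz,
\emph{Larsen's alternative, moments, and the monodromy of Lefschetz pencils},
in: Contributions to automorphic forms, geometry, and number theory,
Johns Hopkins Univ. Press, 2004, 521--560.

\end{thebibliography}
\end{document}
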